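\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vo}{v^{(0)}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\rhs}{\mathrm{rhs}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[The thin-film equation with slip in arbitrary dimension]{The thin-film equation with slip in arbitrary dimension: Lipschitz data and analyticity of the contact line}
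\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{free boundary, moving contact line, Navier slip, traveling waves, rough initial data}
\subjclass[2020]{35R35, 35K65, 35K25, 35B35, 35B65, 76A20}

\begin{abstract}
We study the thin-film equation $\partial_th+\nabla\cdot(h^n\nabla\Delta h)=0$ with zero contact angle. In every dimension, and in the whole range $\frac32<n<3$ in which an advancing power-law traveling wave exists, we prove global existence, uniqueness, and stability for perturbations of this wave that are small in the scale-invariant Lipschitz seminorm. The contact line becomes analytic instantly. Near it, the solution is given by a convergent power series in $x$ and $x^\beta$, where $x=h^{n/3}$ and $\beta\in(0,1)$ depends only on $n$. In more than one lateral dimension, well-posedness in this range was known only for $n=2$ on a two-dimensional substrate and for data with nineteen weighted derivatives, by a theorem of Gnann and Petrache. The main new ingredient is a proof of transverse spectral stability which replaces coercivity by a three-term recurrence.
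\end{abstract}
\maketitle
\tableofcontents

\section{The setting}

\subsection{The free-boundary problem}
Let $d\ge1$. The height $h=h(t,y,z)\ge0$ of a thin viscous film above the point $(y,z)\in\R^{d-1}\times\R$ is governed by
\begin{subequations}\label{tfe}
\begin{align}
\partial_th+\nabla\cdot(h^n\nabla\Delta h)&=0&&\text{in }\{h>0\},\label{tfe_a}\\
h=|\nabla h|&=0&&\text{on }\partial\{h>0\},\label{tfe_b}\\
h^{n-1}\nabla\Delta h&=V_0&&\text{on }\partial\{h>0\},\label{tfe_c}
\end{align}
\end{subequations}
where $V_0$ is the velocity of the contact line $\partial\{h>0\}$. Condition \eqref{tfe_b} expresses complete wetting. The exponent $n$ encodes the slip law at the substrate, and a three-dimensional film with Navier slip corresponds to $d=n=2$. We assume $\frac32<n<3$ throughout.

\subsection{Weak and classical solutions}
Weak solutions were constructed by Bernis and Friedman \cite{BF} for $d=1$; for higher dimensions see Gr\"un \cite{Gr} and the references there. These constructions give neither uniqueness nor a pointwise meaning of \eqref{tfe_c}. For $d=1$, Taranets and Chugunova \cite{TC} recently proved uniqueness among weak solutions with a prescribed local structure at the contact points.

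Classical solutions are best understood for $n=1$. After the work of Giacomelli, Kn\"upfer, and Otto \cite{GKO} for $d=1$, John \cite{J} and Seis \cite{S} proved well-posedness for small Lipschitz perturbations of special solutions, and analyticity of the free boundary, in all dimensions. They use a relation to the linearized porous-medium equation that is particular to $n=1$.

For $\frac32<n<3$, solutions are in general not smooth in the distance to the contact line. Giacomelli, Gnann, and Otto \cite{GGO} showed that one-dimensional source-type profiles are, up to a leading power, analytic in this distance and a fractional power of it. For $d=1$ and $n=2$, well-posedness near the traveling wave is due to Giacomelli, Gnann, Kn\"upfer, and Otto \cite{GGKO}, and asymptotic expansions of arbitrary order are due to Gnann \cite{G}. Gnann and Wisse \cite{GW} extended the one-dimensional well-posedness theory to $n\in(1,\frac32)\cup(\frac32,3)$. For nonzero contact angle and $n=2$ there is a local multi-dimensional theory by Degtyarev \cite{De}.

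To our knowledge, the only well-posedness result for \eqref{tfe} with $d\ge2$ and $\frac32<n<3$ is that of Gnann and Petrache \cite[Theorem~2.2]{GP}, which is our starting point. It treats $d=n=2$ and perturbations that are small in a sum of six weighted Sobolev norms, one of which has at least $19$ derivatives. Three questions are left open in \cite[\S2.2]{GP}: higher dimensions, smoothing of the contact line, and a conjectured expansion of arbitrary order at the contact line. We answer all three, for every $n\in(\frac32,3)$ and for Lipschitz data.

\subsection{Perturbations of traveling waves}
Put
\[
\nu:=\tfrac3n\in(1,2),\qquad V:=\nu(\nu-1)(\nu-2)<0.
\]
Then $h=(z-Vt)_+^\nu$ solves \eqref{tfe}. As in \cite{GGKO,GP}, we fix the free boundary by the von Mises transform
\begin{equation}\label{mises}
h\big(t,y,Z(t,x,y)\big)=x^\nu,\qquad Z=x+Vt+v,\qquad (x,y)\in\HH:=(0,\infty)\times\R^{d-1}.
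\end{equation}
When applied to functions on $\HH$, the symbols $\nabla$, $\Delta$, and $\partial^\gamma$ refer to $(x,y)$. With $F:=(1+v_x)^{-1}$, the gradient in $(z,y)$ becomes $\nabla^v:=\nabla-(\nabla v)F\partial_x$, and $\partial_th=-\nu x^{\nu-1}FZ_t$. Hence \eqref{tfe_a} is equivalent to
\begin{equation}\label{def_F}
\partial_tv=\FF(v):=-V+\nu^{-1}(1+v_x)\,x^{1-\nu}\,\nabla^v\cdot\big(x^3\nabla^v(\nabla^v\cdot\nabla^v)x^\nu\big).
\end{equation}
This equation is invariant under translations in $t$ and $y$ and under the scaling $v\mapsto\lambda^{-1}v(\lambda t,\lambda x,\lambda y)$, which preserves $\|\nabla v\|_\infty$.

Write $D:=x\partial_x$. If $\nabla_yv=b$ is constant, then $\nabla^v$ acts on functions of $x$ as $(1,-b)F\partial_x$, so that
\begin{equation}\label{planar}
\FF(v)=-V+(1+b\cdot b)^2\MM(1+v_x),\qquad \MM(F^{-1}):=(D+\nu)F(D+\nu-2)F(D+\nu-1)F.
\end{equation}
Here each operator acts on everything to its right. The map $\MM$ is homogeneous of degree $-3$, and $\MM(1)=V$.

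\subsection{The nonlinear Cauchy problem and its linearization}
With $L:=-\FF'(0)$ and $\NN(v):=\FF(v)+Lv$, the problem becomes
\begin{equation}\label{cauchy}
\partial_tv+Lv=\NN(v)\quad\text{in }(0,T)\times\HH,\qquad v_{|t=0}=\vo.
\end{equation}
A \emph{solution} is a real function $v\in C^\infty((0,T)\times\HH)\cap C^0([0,T)\times\HH)$ with $1+v_x>0$ that satisfies \eqref{cauchy}. No boundary condition is imposed at $x=0$.

To first order, $h$ is perturbed by $-\nu x^{\nu-1}v$. Linearizing \eqref{tfe_a} in the moving frame therefore gives
\begin{equation}\label{def_L}
Lv=x^{1-\nu}\big(\nabla\cdot x^3\nabla\Delta-\kappa\partial_x\big)(x^{\nu-1}v),\qquad \kappa:=-(n-1)V=(\nu-1)(2-\nu)(3-\nu).
\end{equation}
We introduce the numbers
\[
\mu_0:=2-\nu,\qquad \mu:=\tfrac12\Big(\sqrt{4-3\mu_0^2}-\mu_0\Big),\qquad \sigma:=\mu_0-\mu,\qquad \beta:=2\mu_0+\mu-1.
\]
They satisfy $\mu_0,\mu\in(0,1)$, $\beta=\sqrt{4-3\mu^2}-1\in(0,1)$, and
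\begin{equation}\label{mu}
\mu_0^2+\mu_0\mu+\mu^2=1,\qquad \kappa=\mu_0-\mu_0^3=\mu-\mu^3.
\end{equation}
Evaluating \eqref{def_L} on powers of $x$, we find
\begin{equation}\label{L_poly}
L=p(D)\partial_x+x\,r(D)\Delta_y+x^3\Delta_y^2,\qquad
\begin{aligned}
p(\zeta)&:=(\zeta+\nu)(\zeta+1-\sigma)(\zeta-\beta),\\
r(\zeta)&:=(\zeta+\nu-1)(2\zeta+2\nu-1).
\end{aligned}
\end{equation}
For $n=2$ we have $\beta=\frac14(\sqrt{13}-1)$, and $xL$ is the operator of \cite{GP}.

The kernel of $p(D)\partial_x$ has the exponents $1-\nu$, $\sigma$, $0$, and $1+\beta$. A bound on $v_x$ retains the last two. For $n>3/(2-3^{-1/2})\approx2.11$ we have $\sigma>0$, so that a discarded mode is smaller at $x=0$ than a retained one. No power weight on $v$ can then select the right modes, and the basic energy estimate of \cite[\S3]{GP} has no direct counterpart.

\section{Main results and outline}

\subsection{Norms}
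For $\theta\in(0,1]$ let $[\,\cdot\,]_\theta$ be the Euclidean H\"older seminorm on $\HH$, so that $[\vo]_1=\|\nabla\vo\|_\infty$. The remaining norms are needed only in the proofs. We fix
\[
\alpha:=\tfrac12,\qquad\delta:=\tfrac12(\nu-1)\in(0,\tfrac12),
\]
and define the following functions of $(t,x)$:
\[
\rho:=t^{\frac14}(x+t)^{\frac34},\qquad\omega:=1+\frac tx,\qquad\tau:=\min\{t,x\},\qquad\ell:=(x^3\tau)^{\frac14}.
\]
Note that $\tau\le\ell\le x$ and $\ell/\tau\sim\rho/t$.

Let $Q_r:=(-r^4,0]\times\{\xi\in\R^d:|\xi|<r\}$. By $C^{k+\alpha}(Q_r)$ we mean the usual parabolic H\"older space in which a time derivative counts as four spatial ones. For a point $P=(t,x,y)$ put $v_P(s,\xi):=v(t+\tau s,(x,y)+\ell\xi)$. For a weight $W=\rho^{\theta-1}$ or $W=\rho^{\theta-1}\omega^\delta$ set
\[
\|v\|_{X(W)}:=\sup_P\frac{1}{\ell W}\|v_P-v(P)\|_{C^{4+\alpha}(Q_{1/2})},\qquad
\|f\|_{Y(W)}:=\sup_P\frac{\tau}{\ell W}\|f_P\|_{C^{\alpha}(Q_{1/2})}.
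\]
Here $P$ ranges over $(0,T)\times\HH$, and $\tau,\ell,W$ are evaluated at $P$. By covering, replacing $Q_{1/2}$ by $Q_{3/4}$ gives equivalent quantities. If $\|v\|_{X(W)}\le1$, then $v$ has an initial trace and
\begin{equation}\label{pointwise}
|\partial^\gamma v|\lesssim W\ell^{1-|\gamma|}\quad(1\le|\gamma|\le4),\qquad |\partial_tv|\lesssim W\rho/t,\qquad|v-v_{|t=0}|\lesssim W\rho.
\end{equation}
Finally, let $T=\infty$ and let $\Gamma$ run through the vector fields $t\partial_t,t\partial_{y_1},\dots,t\partial_{y_{d-1}}$. We define
\begin{align*}
\|v\|_{\sol,\theta}&:=\|v\|_{X(\rho^{\theta-1})}+\textstyle\sum_\Gamma\|\Gamma v\|_{X(\rho^{\theta-1}\omega^\delta)},\\
\|f\|_{\rhs,\theta}&:=\|f\|_{Y(\rho^{\theta-1})}+\textstyle\sum_\Gamma\|\Gamma f\|_{Y(\rho^{\theta-1}\omega^\delta)},
\end{align*}
and we omit the index $\theta$ if $\theta=1$. The functions with finite $\|\cdot\|_{\sol,\theta}$ and zero initial trace form a Banach space.

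\subsection{Main result}
\begin{theorem}[Well-posedness, analyticity, and stability]\label{main}
Let $d\ge1$ and $\frac32<n<3$. There are constants $0<\varepsilon<\varepsilon_0\le\frac12$ and $C$, depending only on $d$ and $n$, such that the following holds for all Lipschitz functions $\vo\colon\HH\to\R$ with $\|\nabla\vo\|_\infty\le\varepsilon$.
\begin{enumerate}
\item[(i)] Problem \eqref{cauchy} has a solution $v$ with $T=\infty$ and $\|\nabla v\|_\infty\le C\|\nabla\vo\|_\infty\le\varepsilon_0$. Any solution on an interval $(0,T)$ with the same datum and with gradient bounded by $\varepsilon_0$ coincides with $v$. For two such data, $\|\nabla(v-\tilde v)\|_\infty\le C\|\nabla(\vo-\tilde v^{(0)})\|_\infty$.
\item[(ii)] For all $j\in\N_0$, $\gamma\in\N_0^{d-1}$, and $t>0$,
\[
\|\partial_t^j\partial_y^\gamma\nabla v(t)\|_\infty\le C^{1+j+|\gamma|}\,j!\,\gamma!\;t^{-j-|\gamma|}\,\|\nabla\vo\|_\infty.
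\]
\item[(iii)] There are real-analytic functions $v_0$ and $a_{kl}$ on $(0,\infty)\times\R^{d-1}$ with $|a_{kl}|\le C(C/t)^{k+\beta l}$ such that
\begin{equation}\label{series}
v(t,x,y)=v_0(t,y)+x\sum_{k,l\ge0}a_{kl}(t,y)\,x^{k+\beta l}\qquad\text{for }0<x<t/C.
\end{equation}
The coefficient $v_1:=a_{00}$ satisfies
\begin{equation}\label{law}
V+\partial_tv_0=V\,\frac{(1+\nabla_yv_0\cdot\nabla_yv_0)^2}{(1+v_1)^3}.
\end{equation}
\item[(iv)] If $\nabla\vo\to0$ as $x+|y|\to\infty$, then $\|\nabla v(t)\|_\infty\to0$ as $t\to\infty$. For each $\theta\in(0,1)$ there are $\varepsilon_\theta,C_\theta>0$, depending only on $d$, $n$, and $\theta$, such that $\|\nabla\vo\|_\infty\le\varepsilon_\theta$ implies
\begin{equation}\label{decay}
\|\nabla v(t)\|_\infty\le C_\theta\,t^{\theta-1}[\vo]_\theta.
\end{equation}
\end{enumerate}
\end{theorem}

For $d=n=2$, the norms of \cite{GP} control the gradients of the datum and of the solution \cite[Lemma~3.8]{GP}. The small solutions of \cite{GP} are therefore among those of Theorem~\ref{main}. In particular, the expansion conjectured there holds for $t>0$, and it converges. We do not reprove the Sobolev estimate of \cite{GP}. As far as we know, the treatment of Lipschitz data and the convergence of \eqref{series} are new even for $d=1$. The exponent in \eqref{decay} is the one dictated by scaling.

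The next statement collects some consequences. Its last part shows that for large data the von Mises transform can break down.

\begin{corollary}\label{cor}
Let $d$, $n$, and $\varepsilon$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item[(i)] If $\vo$ is positively homogeneous of degree one and $\|\nabla\vo\|_\infty\le\varepsilon$, then $v(t,x,y)=t\,v(1,x/t,y/t)$. Thus shallow corners of the contact line are rounded off self-similarly.
\item[(ii)] A smooth solution of \eqref{def_F} on $(-\infty,0)\times\HH$ with $\|\nabla v\|_\infty\le\varepsilon$ is affine, that is, a plane traveling wave.
\item[(iii)] If $d\ge2$, there is a solution $h$ of \eqref{tfe} for which $Z_{|t=0}$ is Lipschitz with $\inf\partial_xZ_{|t=0}>0$, but which is not monotone in $z$ at some later time.
\end{enumerate}
\end{corollary}

\subsection{The result in the original variables}
Since $\nabla_{(z,y)}h^{n/3}=F\,(1,-\nabla_yv)$, the hypothesis of Theorem~\ref{main} says that initially $\nabla h^{n/3}$ is uniformly close to the unit vector $e_z$ on the wetted region. The initial contact line is then merely a Lipschitz graph. For $t>0$ it is the analytic graph $z=Vt+v_0(t,y)$.

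Condition \eqref{tfe_b} holds because $\nu>1$. By \eqref{series}, $\nabla v\to(v_1,\nabla_yv_0)$ and $x^{|\gamma|}\partial^\gamma\nabla v\to0$ for $\gamma\ne0$ as $x\searrow0$. Hence, in $(z,y)$-components,
\[
h^{n-1}\nabla\Delta h=x^{3-\nu}\nabla^v(\nabla^v\cdot\nabla^v)x^\nu\ \longrightarrow\ V_0:=V\,\frac{1+|\nabla_yv_0|^2}{(1+v_1)^3}\,(1,-\nabla_yv_0).
\]
Identity \eqref{law} states that the contact line moves with this velocity. So $h$ is a classical solution of \eqref{tfe}, and \eqref{tfe_c} is a consequence of the gradient bound.

\subsection{Outline}
In \S\ref{sec:lin} we take the Fourier transform in $y$ and show that the resulting ordinary differential operators have no unstable eigenvalues (\S\ref{sec:spec}). Compactness turns this into resolvent bounds (\S\ref{sec:res}). These give pointwise bounds for the semigroup (\S\ref{sec:semi}) and maximal regularity with the slightly singular weight $\omega^\delta$ (\S\ref{sec:mr}). One tangential derivative $\Gamma$ suffices to remove this weight, so no singular expansion has to be built into the norms. In \S\ref{sec:non} we solve the nonlinear problem by contraction and derive \eqref{series} from a Fuchsian equation.

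\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $d$, $n$, and the parameters of the weights at hand, and $A\sim B$ if $A\lesssim B\lesssim A$. We abbreviate $|u|_k:=\sum_{j\le k}|D^ju|$, which is a pointwise quantity. In the linear theory all functions may be complex-valued.

\section{Linear theory}\label{sec:lin}
For $\lambda\in\C$ and $\eta\in\R^{d-1}$ we consider the resolvent equation
\begin{equation}\label{res}
\lambda v+L_\eta v=f\quad\text{on }(0,\infty),\qquad L_\eta:=p(D)\partial_x-|\eta|^2x\,r(D)+|\eta|^4x^3.
\end{equation}
We call $v\in C^4((0,\infty))$ \emph{tempered} if $|v|_4$ grows at most polynomially as $x\to\infty$. We call it \emph{admissible} if, in addition, $|v_x|_3=O(x^{-\delta})$ as $x\searrow0$. We put
\[
\Lambda:=|\lambda|+|\eta|,\qquad M:=|\eta|+(1+x)^{-\frac34}.
\]
If $v$ solves \eqref{res}, then $cv(\cdot/c)$ solves it with $(\lambda/c,\eta/c,f(\cdot/c))$ in place of $(\lambda,\eta,f)$, for any $c>0$.

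\subsection{Solutions for small and large \texorpdfstring{$x$}{x}}
\begin{lemma}\label{lem:euler}
Let $u\in C^3((0,x_0])$ satisfy $|u|_2=O(x^{-\delta})$ as $x\searrow0$, and let $|p(D)u|\le w$ with $w>0$.
\begin{enumerate}
\item[(a)] If $-\delta\le Dw/w\le a<\beta$, then $|u|_3\lesssim\big(1+|u(x_0)|/w(x_0)\big)w$.
\item[(b)] If $w=x^a$ with $a>\beta$, then $|u-u_\beta x^\beta|_3\lesssim x^a$ for some $u_\beta\in\C$.
\end{enumerate}
The constants depend only on $n$ and $a$.
\end{lemma}
\begin{proof}
Suppose that $\gamma<-\delta$, $\phi=O(x^{-\delta})$, and $|(D-\gamma)\phi|\lesssim w$. Integrating $D(x^{-\gamma}\phi)$ from $0$ gives
\[
|\phi(x)|\lesssim\int_0^x\Big(\frac x{x'}\Big)^\gamma w(x')\frac{\dd x'}{x'}\lesssim w(x).
\]
The roots $-\nu$ and $\sigma-1=1-\nu-\mu$ of $p$ are smaller than $-\delta$. Applying the observation twice yields $|(D-\beta)u|_2\lesssim w$. Now integrate $D(x^{-\beta}u)$, from $x_0$ in case (a) and from $0$ in case (b).
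\end{proof}

For large $x$ we use a standard result \cite[Lectures~4 and~6]{C}. Suppose that $A(s)$ is a bounded $C^1$ matrix function on a half-line, that its eigenvalues satisfy $|\Re\zeta|\ge c>0$, and that $k$ of them have negative real part. If $\sup(|A'|+|B|)$ is small, then $U'=(A+B)U$ has an exponential dichotomy with a $k$-dimensional stable space. The required smallness and the constants of the dichotomy depend only on $c$, $\sup|A|$, and the size of the matrices.

\begin{lemma}\label{lem:infty}
There is $c_1>0$ such that the following holds if $\Lambda=1$ and $\Re\lambda\ge-c_1$.
\begin{enumerate}
\item[(a)] The tempered solutions of \eqref{res} with $f=0$ form a two-dimensional space. They decay faster than any power as $x\to\infty$, and so do their derivatives.
\item[(b)] Let $w>0$ satisfy $|Dw|\le Nw$, and let $f$ be continuous with $|f|\le w$. If $v$ is a tempered solution, then $U:=(M^{-k}\partial_x^kv)_{k=0}^3$ satisfies $x^3M^4|U|\lesssim\big(1+|U(1)|/w(1)\big)w$ for $x\ge1$.
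\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\ge1$ and $s:=\int_1^xM\dd x'$. Dividing \eqref{res} by $x^3M^4$ gives
\[
\frac{\mathrm dU}{\mathrm ds}=(A+B)U+\big(0,0,0,x^{-3}M^{-4}f\big),\qquad |B|+\Big|\frac{\mathrm dA}{\mathrm ds}\Big|\lesssim\frac1{xM}\lesssim x^{-\frac14}.
\]
Here $A$ is the companion matrix of $(\zeta^2-\tilde\eta^2)^2+\tilde\lambda$, with $\tilde\eta:=|\eta|/M$ and $\tilde\lambda:=\lambda x^{-3}M^{-4}$. Since $x^3M^4\sim1+x^3|\eta|^4$, we have $\tilde\eta^4+|\tilde\lambda|\sim1$ and $\Re\tilde\lambda\ge-Cc_1$. For small $c_1$ the roots therefore stay uniformly away from the imaginary axis. The polynomial is even, so two roots lie on either side.

Hence there is a dichotomy of rank two for $x\ge x_1$, where $x_1$ and the constants are independent of $(\lambda,\eta)$. It extends to $x\ge1$ by Gronwall's inequality. Part (a) follows because $s\gtrsim x^{1/4}-1$. For (b), write $U$ as a decaying solution of size $\lesssim|U(1)|$ plus the integral of the inhomogeneity against the Green function of the dichotomy, which is $O(e^{-c|s-s'|})$. The claim follows because the logarithmic $s$-derivative of $x^{-3}M^{-4}w$ is $O(x^{-1/4})$.
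\end{proof}

\subsection{Transverse spectral stability}\label{sec:spec}
\begin{proposition}\label{prop:spec}
Let $v$ be an admissible solution of $\lambda v+L_\eta v=0$. Then $v=0$ in each of the following cases:
\[
\text{\rm(a)}\ \ \eta=0,\ \lambda\ne0,\ \Re\lambda\ge0;\qquad\qquad
\text{\rm(b)}\ \ \eta\ne0,\ \Re\lambda>-\tfrac32\mu(1+\mu)|\eta|.
\]
\end{proposition}
\begin{proof}
Case (a) follows from the one-dimensional coercivity argument of \cite{GGKO,GW}. We may assume $|\lambda|=1$. Applying $D$ to the equation, we see that $\phi:=x^{\nu-1}v_x$ solves
\[
\lambda x\phi+(D-\nu+1)(D-\mu_0-\mu)(D+1)(D+\mu)\phi=0.
\]
By admissibility and Lemma~\ref{lem:infty}(a), $|\phi|_4$ decays exponentially as $\ln x\to\pm\infty$. At $D=i\xi$ the symbol of the fourth-order operator has real part
\[
\xi^4+\big((1+\mu)^2-\mu-(\nu-1)(\mu_0+\mu)\big)\xi^2+\mu(\nu-1)(\mu_0+\mu).
\]
Since $(\nu-1)+(\mu_0+\mu)=1+\mu$, both $\mu$ and $(\nu-1)(\mu_0+\mu)$ are at most $\frac14(1+\mu)^2$. So the real part is positive. Testing with $\bar\phi$ in $L^2(\mathrm dx/x)$ gives $\phi=0$, and then $v=0$.

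In case (b) we may assume $|\eta|=1$.

\smallskip\noindent\emph{Step 1: Reduction to third order.}
Let $g:=x^{\nu-1}v$ and $G(s):=\int_0^\infty e^{-sx}g\dd x$ for $\Re s>0$. By \eqref{def_L},
\[
\lambda g-\kappa g_x+(\partial_xx^3\partial_x-x^3)(\partial_x^2-1)g=0.
\]
As $|g|_4=O(x^{\nu-1})$ near $x=0$, every term is integrable there, and integration by parts produces no boundary terms. Hence
\[
(\lambda-\kappa s)G=\big((s^2-1)\partial_s^3+3s\partial_s^2\big)\big((s^2-1)G\big).
\]
For $s=\cosh\psi$ we have $\partial_\psi^3-\partial_\psi=\sinh\psi\,\big((s^2-1)\partial_s^3+3s\partial_s^2\big)$. Thus $\Phi(\psi):=\sinh^2\psi\;G(\cosh\psi)$ solves
\begin{equation}\label{Phi}
\Phi'''-\Phi'+\Theta\Phi=0\quad\text{for }\psi>0,\qquad\Theta:=\frac{\kappa\cosh\psi-\lambda}{\sinh\psi}.
\end{equation}
The function $\Phi$ is analytic at $0$, with $\Phi(0)=\Phi'(0)=0$. Admissibility gives $v=v(0)+O(x^{1-\delta})$, and so $G=c's^{-\nu}+O(s^{-\nu-1+\delta})$ as $s\to\infty$. This expansion may be differentiated, by differentiating under the integral. Since $\mu_0-1+\delta=-\delta$, there is $c\in\C$ with
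\begin{equation}\label{Phi_infty}
\partial_\psi^k\big(\Phi-ce^{\mu_0\psi}\big)=O(e^{-\delta\psi})\quad\text{as }\psi\to\infty,\qquad k=0,1,2.
\end{equation}

\smallskip\noindent\emph{Step 2: A solution of the adjoint equation.}
Let $A_k:=(\mu+k)^3-(\mu+k)+\kappa$. By \eqref{mu},
\begin{equation}\label{A}
A_0=0,\qquad A_{k+1}-A_k=3(\mu+k)(\mu+k+1),\qquad A_1-2\kappa=\mu(1+\mu)(1+2\mu)>0.
\end{equation}
In particular, $A_k>2\kappa$ for $k\ge1$. Define polynomials $b_k$ in $\lambda$ by $b_{-1}:=0$, $b_0:=1$, and
\begin{equation}\label{rec}
A_{k+1}b_{k+1}=2\lambda b_k+(A_{k-1}-2\kappa)b_{k-1}\qquad(k\ge0).
\end{equation}
The numbers $e_k:=A_k|b_k|$ satisfy $e_{k+1}\le2|\lambda|A_k^{-1}e_k+e_{k-1}$ for $k\ge2$. They are bounded because $\sum_{k\ge1}A_k^{-1}<\infty$. So $b_k=O(k^{-3})$, locally uniformly in $\lambda$, and
\[
\Psi(\psi):=\sum_{k\ge0}b_ke^{-(\mu+k)\psi}
\]
is continuous on $[0,\infty)$ and smooth on $(0,\infty)$. Comparing coefficients, we see that $A_0=0$ and \eqref{rec} amount to $\sinh\psi\,(\Psi'''-\Psi')=(\kappa\cosh\psi-\lambda)\Psi$, that is,
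\begin{equation}\label{Psi}
\Psi'''-\Psi'-\Theta\Psi=0.
\end{equation}

\smallskip\noindent\emph{Step 3: $\Psi(0)\ne0$.}
Let $S_k:=b_0+\dots+b_k$ and $S_{-1}:=0$, so that $S_k\to\Psi(0)$ locally uniformly in $\lambda$. Summing \eqref{rec} gives $A_{k+1}b_{k+1}+A_kb_k+2\kappa S_{k-1}=2\lambda S_k$. Equivalently,
\begin{equation}\label{rec_S}
A_{k+1}S_{k+1}=(2\lambda+A_{k+1}-A_k)S_k+(A_k-2\kappa)S_{k-1}\qquad(k\ge0).
\end{equation}
In the half-plane $\Re\lambda>-\frac32\mu(1+\mu)$, the coefficient of $S_k$ has positive real part by \eqref{A}. The coefficient of $S_{k-1}$ is positive for $k\ge1$, and for $k=0$ it multiplies $S_{-1}=0$. By induction, $S_k\ne0$ and $\Re(S_{k+1}/S_k)>0$ for all $k\ge0$.

By Hurwitz's theorem, $\Psi(0)$ either has no zero in this half-plane or vanishes identically. At $\lambda=\kappa$ we have $S_1>S_0=1$, and for $k\ge1$ equation \eqref{rec_S} expresses $S_{k+1}$ as a convex combination of $S_k$ and $S_{k-1}$. So $\Psi(0)\ge1$ there, which excludes the second alternative.

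\smallskip\noindent\emph{Step 4: Conclusion.}
By \eqref{Phi} and \eqref{Psi}, the expression
\[
J:=\Phi''\Psi-\Phi'\Psi'+\Phi\Psi''-\Phi\Psi
\]
is constant. As $\psi\to\infty$, \eqref{Phi_infty} and $\mu_0<1$ give
$J=c(\mu_0^2+\mu_0\mu+\mu^2-1)e^{(\mu_0-\mu)\psi}+o(1)$. Hence $J=0$ by \eqref{mu}.

As $\psi\searrow0$, \eqref{Psi} gives $(\Psi''-\Psi)'=O(1/\psi)$. So $\Psi''=O(|\ln\psi|)$, $\Psi'=O(1)$, and $J=\Phi''(0)\Psi(0)$. Step~3 yields $\Phi''(0)=0$. If $\Phi$ had a zero of finite order $k\ge3$ at $0$, then $\Phi'''$ would be the only term of order $\psi^{k-3}$ in \eqref{Phi}, which is impossible. Thus $\Phi=0$, and so $G=0$ and $v=0$.
\end{proof}

\subsection{The resolvent equation}\label{sec:res}
Let $E_b$ be the Banach space of continuous functions on $(0,\infty)$ with finite norm $\sup x^\delta(1+x)^{-b}|f|$.

\begin{proposition}\label{prop:res}
There is $c_0\in(0,1)$ with the following property. If $\Lambda>0$, $\Re\lambda\ge-c_0\Lambda$, and $f\in\bigcup_bE_b$, then \eqref{res} has exactly one admissible solution $v=:R(\lambda,\eta)f$. If moreover $\Lambda\ge\frac12$ and
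\begin{equation}\label{weights}
|f|\le w:=x^{-\delta'}(1+x)^bM^{-j},\qquad\delta'\in\{0,\delta\},\quad b\in\R,\quad j\in\N_0,
\end{equation}
then, uniformly in $\lambda$ and $\eta$,
\begin{equation}\label{res_est}
(\Lambda+x^3M^4)|v|\lesssim w(x+\Lambda^{-1}),\qquad x^{k-1}(1+xM)^{4-k}|\partial_x^kv|\lesssim w(x)\quad(1\le k\le4).
\end{equation}
\end{proposition}
\begin{proof}
In Steps 1--3 we assume $\Lambda=1$ and $\Re\lambda\ge-c_1$. We allow any weight $w>0$ with $|Dw|\le Nw$ on $(0,\infty)$ and $N^{-1}\le x^{\delta'}w\le N$ on $(0,1]$, where $N$ is fixed. Let $\|v\|_w$ be the smallest constant for which \eqref{res_est} holds.

\smallskip\noindent\emph{Step 1: An estimate with a remainder.}
We claim that admissible solutions satisfy
\begin{equation}\label{apriori}
\|v\|_w\lesssim\|f/w\|_\infty+|U(1)|.
\end{equation}
For $x\ge1$ this follows from Lemma~\ref{lem:infty}(b) and the equation. For $x_0\le1$, the number $K:=\sup_{(0,x_0]}|v|_2$ is finite by admissibility, and \eqref{res} gives $|p(D)v_x|\lesssim(\|f/w\|_\infty+K)x^{-\delta'}$ on $(0,x_0]$. Lemma~\ref{lem:euler}(a) and an integration yield
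\[
x^{\delta'}|v_x|_3\lesssim K':=\|f/w\|_\infty+K+|v_x(x_0)|,\qquad K\lesssim|v(x_0)|+x_0^{1-\delta}K'.
\]
We fix $x_0$ so small that $K$ can be absorbed, and use Gronwall's inequality on $[x_0,1]$. This proves \eqref{apriori}.

\smallskip\noindent\emph{Step 2: Compactness.}
Consider a sequence of admissible solutions, with varying $\lambda,\eta,f,w$, such that $|U(1)|=1$ and $\|f/w\|_\infty\to0$. By \eqref{apriori} and the equation, a subsequence converges in $C^4_{\mathrm{loc}}$ to a nonzero admissible solution of the homogeneous equation with the limiting parameters.

We first apply this with $f=0$ and $w=1$. Together with Proposition~\ref{prop:spec}, it shows that for some $c_0\in(0,\min\{c_1,1\})$ there is no nonzero admissible homogeneous solution with $\Re\lambda\ge-c_0$. Applying it again in this compact set of parameters gives $|U(1)|\lesssim\|f/w\|_\infty$. Hence $\|v\|_w\lesssim\|f/w\|_\infty$.

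\smallskip\noindent\emph{Step 3: Existence.}
We match solutions from both ends, as in \cite{GGKO,GP}. The point $x=0$ is regular singular with exponents $1-\nu,\sigma,0,1+\beta$. None of them exceeds $0$ or $1+\beta$ by a positive integer. So there are homogeneous solutions of the form $\phi_1(x)$ and $x^{1+\beta}\phi_2(x)$, with $\phi_i$ analytic and $\phi_i(0)=1$. By Step~2, they and two independent tempered solutions from Lemma~\ref{lem:infty}(a) form a fundamental system. Variation of constants gives an admissible solution if $f$ has compact support in $(0,\infty)$. For general $f$ we truncate and pass to the limit, using the estimate of Step~2.

\smallskip\noindent\emph{Step 4: Scaling.}
Existence and uniqueness for $\Lambda>0$ follow by scaling. If $\Lambda\ge\frac12$ and $w$ is as in \eqref{weights}, then $w(x/\Lambda)/w(1/\Lambda)$ is an allowed weight, with $N$ independent of $(\lambda,\eta)$. Scaling back gives \eqref{res_est} with $|\eta|+\Lambda(1+\Lambda x)^{-3/4}\gtrsim M$ in place of $M$ on the left-hand sides.
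\end{proof}

\subsection{Pointwise estimates for the semigroup}\label{sec:semi}
Consider $-L_\eta$ as an operator in $E_b$ whose domain consists of the admissible $v$ with $v,L_\eta v\in E_b$. The weights \eqref{weights} satisfy $w(x+\Lambda^{-1})\lesssim w(x)$. By Proposition~\ref{prop:res}, the operator is therefore sectorial, uniformly in $\eta$, with resolvent $R(\lambda,\eta)$. It generates an analytic semigroup $S(t,\eta)$ in the sense of \cite[Chapter~2]{L}, where the domain need not be dense. An integration by parts in the Dunford integral gives
\begin{equation}\label{dunford}
S(1,\eta)=\frac1{2\pi i}\int_{\mathcal C}e^\lambda R(\lambda,\eta)^2\dd\lambda,\qquad\mathcal C:=\{1-c_0|s|+is:s\in\R\}.
\end{equation}
Note that $|\lambda|\ge\frac12$ on $\mathcal C$. For $f\in C_c^\infty(\R^{d-1};E_b)$ we define $R(\lambda)f$ and $S(t)f$ by applying these operators to the Fourier transform of $f$ in $y$.

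\begin{proposition}\label{prop:semi}
\begin{enumerate}
\item[(a)] Let $\lambda\ge1$, and let $f$ be smooth and compactly supported in $y$, with values in the space of continuous functions of $x$ normed by $\sup(1+x)^{-b}|\cdot|$. If $|f|\le(1+x)^b$, then $|R(\lambda)f|\lesssim(1+x)^b$.
\item[(b)] Let $a\ge-\delta$ and $f\in C_c^\infty(\HH)$. If $|f|\le x^a$, then $|S(t)f|+\rho|\nabla S(t)f|\lesssim(x+t)^a$.
\end{enumerate}
\end{proposition}
\begin{proof}
Throughout, $\lambda\ge1$ or $\lambda\in\mathcal C$, so that $\Lambda\gtrsim1+M$.

\smallskip\noindent\emph{Step 1: Derivatives in $\eta$.}
If $v$ satisfies \eqref{res_est} and $\gamma\ne0$, then
\[
M^{|\gamma|}|(\partial_\eta^\gamma L_\eta)v|\lesssim(xM^2+x^3M^4)|v|+M^2\big(x^2|v_x|+x^3|v_{xx}|\big)\lesssim w,
\]
because $xM^2\le M+x^3M^4$. By uniqueness,
$R(\lambda,\eta')-R(\lambda,\eta)=-R(\lambda,\eta')(L_{\eta'}-L_\eta)R(\lambda,\eta)$.
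Hence $R$ is smooth in $\eta$ as a map between spaces with sufficiently different polynomial weights, and $\partial_\eta R=-R(\partial_\eta L_\eta)R$. By induction on $|\gamma|$,
\begin{equation}\label{symbol}
\text{if \eqref{weights} holds, then $\partial_\eta^\gamma R\,f$ satisfies \eqref{res_est} with $wM^{-|\gamma|}$ in place of $w$.}
\end{equation}

\smallskip\noindent\emph{Step 2: A multiplier bound.}
Fix $x$ and put $M_j:=2^j(1+x)^{-3/4}$ for $j\ge0$. Let $m$ be a smooth function of $\eta$ with values in the dual of a Banach space $E$. Suppose that $\|\partial_\eta^\gamma m\|\lesssim m_jM_j^{-|\gamma|}$ for $|\gamma|\le d$ wherever $M\sim M_j$. We split $m$ by a smooth dyadic partition of unity whose first piece lives on $|\eta|\lesssim M_0$. The inverse Fourier transform of the $j$th piece has norm $\lesssim m_jM_j^{d-1}(1+M_j|y|)^{-d}$. Hence the multiplier $m$ maps $f$ to a function of $y$ bounded by $C\sum_jm_j\,\sup_y\|f(\cdot,y)\|_E$. For $d=1$ this step is not needed.

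For (a), let $m(\eta)$ be the functional $f\mapsto(R(\lambda,\eta)f)(x)$. By \eqref{symbol} we may take $m_j=(1+x)^b(1+M_j+x^3M_j^4)^{-1}$, and $\sum_jm_j\lesssim(1+x)^b$.

\smallskip\noindent\emph{Step 3: Proof of (b).}
By scaling we may assume $t=1$. We take $E=E_{a+\delta}$, in which $x^a$ has norm at most $1$. For $f$ in the unit ball of $E$, \eqref{symbol} gives
\[
|\partial_\eta^\gamma R\,f|\lesssim\Lambda^{\delta-1}(1+x)^aM^{-|\gamma|}.
\]
We apply \eqref{symbol} a second time, now with $\delta'=0$. Since $M(1+xM)^3\lesssim\Lambda+x^3M^4$, the product rule yields
\[
M|\partial_\eta^\gamma(R^2)f|+|\partial_x\partial_\eta^\gamma(R^2)f|\lesssim(1+x)^a(1+M)^{\delta-1}(1+xM)^{-3}M^{-|\gamma|}.
\]
By \eqref{dunford}, the same bound holds for $S(1,\eta)$. Considering $x\le1$ and $x\ge1$ separately, we find
\[
\sum_{j\ge0}(1+M_j)^{\delta-1}(1+xM_j)^{-3}\lesssim(1+x)^{-\frac34}.
\]
Step~2 now gives $|\nabla S(1)f|\lesssim(1+x)^{a-3/4}$. As $M^{-1}\le(1+x)^{3/4}$, it also gives $|S(1)f|\lesssim(1+x)^a$.
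\end{proof}

\subsection{Maximal regularity}\label{sec:mr}
If $(\partial_t+L)v=f$, then $u:=v_P/\ell$ solves $(\partial_s+L_P)u=g:=(\tau/\ell)f_P$ on $Q_{3/4}$. The operator $L_P$ has principal part $(1+\ell\xi_1/x)^3\Delta^2$ and no term of order zero. Its coefficients are smooth, uniformly in $P$. The interior Schauder estimate for such uniformly parabolic equations \cite{So} bounds $\|u\|_{C^{4+\alpha}(Q_{1/2})}$ by $\|u\|_{L^\infty(Q_{3/4})}+\|g\|_{C^\alpha(Q_{3/4})}$. Testing the equation with a fixed bump function of $\xi$ shows that the oscillation of $u$ is controlled by $\|\nabla u\|_\infty+\|g\|_\infty$. Therefore
\begin{equation}\label{schauder_loc}
\|u-u(0)\|_{C^{4+\alpha}(Q_{1/2})}\lesssim\|\nabla u\|_{L^\infty(Q_{3/4})}+\|g\|_{C^\alpha(Q_{3/4})},
\end{equation}
and consequently
\begin{equation}\label{schauder}
\|v\|_{X(W)}\lesssim\|W^{-1}\nabla v\|_\infty+\|(\partial_t+L)v\|_{Y(W)}.
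\end{equation}
We also note that $\partial_t$, $L$, and $\nabla_y$ are bounded from $X(W)$ to $Y(W)$.

\begin{proposition}\label{prop:mr1}
Let $\theta\in(0,1]$, $W=\rho^{\theta-1}\omega^\delta$, and $T\in(0,\infty]$. For every $f\in Y(W)$ there is exactly one $v\in X(W)$ with $(\partial_t+L)v=f$ and $v_{|t=0}=0$. It satisfies $\|v\|_{X(W)}\lesssim\|f\|_{Y(W)}$, uniformly in $T$.
\end{proposition}
\begin{proof}
\emph{Existence.} First let $f\in C_c^\infty((0,T)\times\HH)$ with $|f|\le W\rho/t$, and put $v(t):=\int_0^tS(t-s)f(s)\dd s$. For each $\eta$, Duhamel's formula with smooth forcing that vanishes near $t=0$ gives a strict solution \cite[Theorem~4.3.1]{L}. So $v$ solves the equation in the sense of distributions, and it is smooth by interior regularity.

With a cut-off in $x/s$, we split $f(s)$ into two parts, bounded by $Cs^{\theta-1-a}x^a$ with $a=-\delta$ and $a=\frac34\theta$, respectively. Proposition~\ref{prop:semi}(b) gives
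\[
|v|\lesssim\sum_a\int_0^t(x+t-s)^as^{\theta-1-a}\dd s,\qquad
|\nabla v|\lesssim\sum_a\int_0^t(x+t-s)^{a-\frac34}(t-s)^{-\frac14}s^{\theta-1-a}\dd s.
\]
For $x\ge t$ these integrals are $\lesssim t^\theta(x/t)^a$ and $\lesssim t^{\theta-1}(x/t)^{a-3/4}$. For $x\le t$ the first is $\lesssim t^\theta$. The second is then $\lesssim t^{\theta-1}$ if $a>0$, and $\lesssim t^{\theta-1}(t/x)^\delta$ if $a=-\delta$. Thus
\begin{equation}\label{duhamel}
|v|\lesssim\rho^\theta,\qquad|\nabla v|\lesssim W.
\end{equation}

Now let $\|f\|_{Y(W)}\le1$. By truncation and mollification, $f$ is the locally uniform limit of test functions that are bounded by $CW\rho/t$ and locally bounded in $C^\alpha$. By \eqref{duhamel} and \eqref{schauder_loc}, a subsequence of the corresponding solutions converges locally to a solution that obeys \eqref{duhamel}. The asserted estimate follows from \eqref{schauder}. If $f$ vanishes for $t<T'$, the approximations can be chosen to vanish there too, and then so does $v$.

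\smallskip\noindent\emph{Uniqueness.} Let $f=0$, and assume first that $T=\infty$. After mollifying in $y$, we may assume that all $y$-derivatives of $v$ satisfy \eqref{pointwise}. For $x\le1$ and $1\le k\le4$,
\[
\int_0^\infty e^{-t}W\ell^{1-k}\dd t\lesssim x^{\theta+1-k}+x^{1-k-\delta}\lesssim x^{1-k-\delta},
\]
and for $x\ge1$ the integral grows at most polynomially. So for $\lambda\ge1$, the Laplace transform $u:=\int_0^\infty e^{-\lambda t}v\dd t$ and its $y$-derivatives are admissible, uniformly in $y$, and $(\lambda+L)u=0$.

Let $\chi_k(y):=\chi(y/k)$ with $\chi\in C_c^\infty$ and $\chi(0)=1$. By \eqref{L_poly}, $|[L,\chi_k]u|\le C_uk^{-1}(1+x)^b$ for some $b$. The uniqueness part of Proposition~\ref{prop:res} gives $\chi_ku=R(\lambda)[L,\chi_k]u$. By Proposition~\ref{prop:semi}(a), this tends to zero pointwise as $k\to\infty$. Hence $u=0$ for all $\lambda\ge1$, and $v=0$.

If $T<\infty$, let $T'<T$ and take a smooth $\chi(t)$ that equals $1$ on $[0,T']$ and vanishes near $T$. By \eqref{pointwise}, $\chi v\in X(W)$ on $(0,\infty)$, and $(\partial_t+L)(\chi v)$ vanishes for $t<T'$. By the case $T=\infty$, $\chi v$ is the solution constructed above. So it vanishes for $t<T'$.
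\end{proof}

\begin{proposition}\label{prop:mr2}
Let $\theta\in(0,1]$ and $[\vo]_\theta+\|f\|_{\rhs,\theta}<\infty$. There is exactly one $v$ with $\|v\|_{\sol,\theta}<\infty$, $(\partial_t+L)v=f$, and $v_{|t=0}=\vo$. It satisfies
\begin{equation}\label{mr}
\|v\|_{\sol,\theta}\lesssim[\vo]_\theta+\|f\|_{\rhs,\theta}.
\end{equation}
\end{proposition}
\begin{proof}
Uniqueness is contained in Proposition~\ref{prop:mr1}.

\smallskip\noindent\emph{Step 1: Removing the datum.}
Take $\phi\in C_c^\infty(\HH)$ with integral $1$, and set $e:=\int\phi(\xi)\,\vo((x,y)+\rho\xi)\dd\xi$. As a function of the independent variables $(x,y,\rho)$, its derivatives of order $k\ge1$ are $\lesssim\rho^{\theta-k}[\vo]_\theta$. Since $|\partial_t^j\partial_x^k\rho|\lesssim t^{-j}\rho^{1-k}$, we get
\[
|\partial_t^j\partial^\gamma e|\lesssim t^{-j}\rho^{\theta-|\gamma|}[\vo]_\theta\qquad\text{for }(j,\gamma)\ne0.
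\]
Thus $\|e\|_{\sol,\theta}+\|(\partial_t+L)e\|_{\rhs,\theta}\lesssim[\vo]_\theta$. We may therefore assume $\vo=0$ and $\|f\|_{\rhs,\theta}=1$. Let $v$ and $W$ be as in Proposition~\ref{prop:mr1}.

\smallskip\noindent\emph{Step 2: Tangential derivatives.}
For $(a,b)\in\R\times\R^{d-1}$ near $(1,0)$ put $v^{a,b}(t,x,y):=v(at,x,y+tb)$. Since $\tau\le\ell$, these substitutions are uniformly bounded on $X(W)$ and on $Y(W)$. We have
\begin{equation}\label{shift}
(\partial_t+L)v^{a,b}=af^{a,b}+(1-a)Lv^{a,b}+b\cdot\nabla_yv^{a,b}.
\end{equation}
The substitutions are generated by the fields $\Gamma$, and $\Gamma f\in Y(W)$. So the right-hand side of \eqref{shift} differs from $f$ by $O(|a-1|+|b|)$ in $Y(W)$. Proposition~\ref{prop:mr1} gives $\|v^{a,b}-v\|_{X(W)}\lesssim|a-1|+|b|$, and hence $\|\Gamma v\|_{X(W)}\lesssim1$.

\smallskip\noindent\emph{Step 3: Removing the weight $\omega^\delta$.}
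By \eqref{schauder}, it remains to show $|\nabla v|\lesssim t^{\theta-1}$ for $x\le t$. In this region, Step~2 gives
\[
|x^{|\gamma|}\partial^\gamma(v_t,\nabla_yv)|\lesssim t^{\theta-1}(x/t)^{1-\delta}\qquad(1\le|\gamma|\le4).
\]
At $x=t$ we have $|v_t|+|\nabla v|\lesssim t^{\theta-1}$. Integration in $x$ yields $|v_t|+|\nabla_yv|\lesssim t^{\theta-1}$ for $x\le t$. The last two terms of $L$ in \eqref{L_poly} are linear combinations of the operators $x^{|\gamma|}\partial^\gamma\partial_{y_i}$ with $1\le|\gamma|\le3$. So the equation gives $|p(D)v_x|\lesssim t^{\theta-1}$ for $x\le t$. Lemma~\ref{lem:euler}(a), with $x_0=t$ and constant $w$, gives $|v_x|\lesssim t^{\theta-1}$.
\end{proof}

\section{Nonlinear theory}\label{sec:non}

\subsection{Structure of the nonlinearity and nonlinear estimates}
By a \emph{term of order $k$} we mean an expression
\begin{equation}\label{term}
c(\nabla v)\prod_{i=1}^mx^{|\gamma_i|}\partial^{\gamma_i}\partial_{j_i}v,\qquad\sum_i|\gamma_i|=k,
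\end{equation}
where $c$ is a polynomial in $\nabla v$ and $F$, and where $m=0$ and $\gamma_i=0$ are allowed. The components of $\nabla^vx^\nu$ are $x^{\nu-1}$ times terms of order $0$. The operator $\nabla^v$ maps $x^s$ times a term of order $k$ to $x^{s-1}$ times a sum of terms of order at most $k+1$. So $\FF(v)$ is a finite sum of terms of order at most $3$. Using $F=1-Fv_x$ to split off the constant and linear parts, we see that $\NN(v)$ is a finite sum of such terms with $m\ge2$.

In the local variables of \S\ref{sec:mr}, with $u=v_P/\ell$, the term \eqref{term} multiplied by $\tau/\ell=(\ell/x)^3$ becomes
\begin{equation}\label{term_loc}
(\ell/x)^{3-k}(1+\ell\xi_1/x)^k\,c(\nabla u)\prod_{i=1}^m\partial^{\gamma_i}\partial_{j_i}u.
\end{equation}
Hence $(\tau/\ell)\NN(v)_P=\NN_P(\nabla u)$, where $\NN_P$ maps a fixed ball of the complex space $C^{3+\alpha}$ holomorphically into $C^\alpha$. These maps are bounded uniformly in $P$, and $\NN_P(0)=0$, $\NN_P'(0)=0$.

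\begin{lemma}\label{lem:non}
If $\|v\|_{X(1)}$ and $\|\tilde v\|_{X(1)}$ are small, then
\begin{equation}\label{non1}
\|\NN(v)-\NN(\tilde v)\|_{Y(W)}\lesssim\big(\|v\|_{X(1)}+\|\tilde v\|_{X(1)}\big)\|v-\tilde v\|_{X(W)}.
\end{equation}
On complex-valued functions with small $\|\cdot\|_\sol$, the map $\NN$ is holomorphic with respect to $\|\cdot\|_\sol$ and $\|\cdot\|_\rhs$, and
\begin{equation}\label{non2}
\|\NN(v)-\NN(\tilde v)\|_\rhs\lesssim\big(\|v\|_\sol+\|\tilde v\|_\sol\big)\|v-\tilde v\|_\sol,\qquad
\|\NN(v)\|_{\rhs,\theta}\lesssim\|v\|_\sol\|v\|_{\sol,\theta}.
\end{equation}
\end{lemma}
\begin{proof}
By Cauchy's estimates, $\NN_P'$ is Lipschitz on a smaller ball, uniformly in $P$. Thus
\[
\|(\NN'(v)-\NN'(\tilde v))\phi\|_{Y(W)}\lesssim\|v-\tilde v\|_{X(1)}\|\phi\|_{X(W)}.
\]
As $\NN'(0)=0$, this implies \eqref{non1}. The fields $\Gamma$ commute with $x$ and $\nabla$, so $\Gamma\NN(v)=\NN'(v)\Gamma v$, and \eqref{non2} follows as well. In the same way, the $m$-linear Taylor coefficient of $\NN$ at $0$ has norm at most $C^m$ with respect to $\|\cdot\|_\sol$ and $\|\cdot\|_\rhs$. This proves holomorphy.
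\end{proof}

The next lemma is the reason why uniqueness requires nothing but a gradient bound.

\begin{lemma}\label{lem:eps}
Let $v$ be a solution on $(0,T)$. If $e:=\|\nabla v\|_\infty$ is sufficiently small, then $\|v\|_{X(1)}\lesssim e$.
\end{lemma}
\begin{proof}
Fix $P$. The function $u=v_P/\ell$ is smooth on $\overline{Q_{3/4}}$, so $K(r):=\|\nabla u\|_{C^{3+\alpha}(Q_r)}$ is finite for $r\le\frac34$. Let $\frac12\le r<r'\le\frac34$ and $\varrho:=r'-r$. For $(s_0,\xi_0)\in Q_r$ put $\tilde u(s,\xi):=\varrho^{-1}u(s_0+\varrho^4s,\xi_0+\varrho\xi)$. This function solves an equation of the same form as $u$, with the same bounds on the coefficients.

We estimate the $C^\alpha$-norm of \eqref{term_loc}, for $\tilde u$, by the product rule. Each resulting product contains at least two norms of $\nabla\tilde u$, and their orders add up to at most $3+\alpha$. We use the interpolation inequalities
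\[
\|\nabla\tilde u\|_{C^{\vartheta(3+\alpha)}}\lesssim\|\nabla\tilde u\|_\infty^{1-\vartheta}\|\nabla\tilde u\|_{C^{3+\alpha}}^\vartheta\qquad(0\le\vartheta\le1).
\]
They show that the nonlinearity is bounded in $C^\alpha(Q_{3/4})$ by $Ce\|\nabla\tilde u\|_{C^{3+\alpha}(Q_{3/4})}$. The last norm is controlled by the supremum and the top-order seminorm, hence by $e+\varrho^{3+\alpha}K(r')$. So \eqref{schauder_loc} gives
\[
\|\nabla\tilde u\|_{C^{3+\alpha}(Q_{1/2})}\lesssim e+e\varrho^{3+\alpha}K(r').
\]
Scaling back and varying $(s_0,\xi_0)$, we obtain
\[
K(r)\le Ce\,(r'-r)^{-3-\alpha}+Ce\,K(r').
\]
We iterate this along the radii $r_i=\frac34-2^{-i-2}$. If $Ce\le2^{-5}$, the result is $K(\frac12)\lesssim e$. Hence $\|\NN(v)\|_{Y(1)}\lesssim e^2$, and \eqref{schauder} finishes the proof.
\end{proof}

\subsection{Well-posedness, analyticity, and stability}\label{sec:well}
\begin{proof}[Proof of Theorem~\ref{main}(i), (ii), and (iv)]
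\emph{Uniqueness.} Let $v$ and $\tilde v$ be solutions on $(0,T)$ with the same datum and with gradients bounded by $\varepsilon_0$. By Lemma~\ref{lem:eps}, both have size $\lesssim\varepsilon_0$ in $X(1)\subset X(\omega^\delta)$. Proposition~\ref{prop:mr1} and \eqref{non1} give
\[
\|v-\tilde v\|_{X(\omega^\delta)}\lesssim\varepsilon_0\|v-\tilde v\|_{X(\omega^\delta)}<\infty.
\]
So $v=\tilde v$ if $\varepsilon_0$ is small.

\smallskip\noindent\emph{Existence.} We include parameters, following Angenent \cite{A}; for rough data this device was used by Koch and Lamm \cite{KL} and by John \cite{J}. For $(a,b)\in\C\times\C^{d-1}$ consider
\begin{equation}\label{param}
(\partial_t+L)v=a\NN(v)+(1-a)Lv+b\cdot\nabla_yv,\qquad v_{|t=0}=\vo.
\end{equation}
Since $L$ and $\nabla_y$ commute with $\Gamma$, we have $\|Lv\|_\rhs+\|\nabla_yv\|_\rhs\lesssim\|v\|_\sol$. Let $C_0$ be the constant in \eqref{mr} for $\theta=1$. Consider the map that inserts $v$ into the right-hand side of \eqref{param} and solves the linear problem. By \eqref{mr} and \eqref{non2}, it is a contraction of
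\[
\big\{v:\ v_{|t=0}=\vo,\ \|v\|_\sol\le2C_0\|\nabla\vo\|_\infty\big\},
\]
provided $\varepsilon$ and $|a-1|+|b|$ are below a constant depending only on $d$ and $n$. Its fixed point $v_{a,b}$ is holomorphic in $(a,b)$, being a uniform limit of holomorphic iterates.

For real parameters, $v_{a,b}$ is real. It is a local $C^{4+\alpha}$ solution of a quasilinear parabolic equation, and hence smooth for $t,x>0$ by differentiation and the Schauder estimate. Thus $v:=v_{1,0}$ is a solution with the bound in (i). The Lipschitz dependence on the datum follows by applying \eqref{mr} and \eqref{non2} to a difference.

\smallskip\noindent\emph{Analyticity.} Equation \eqref{param} reads $\partial_tv=a\FF(v)+b\cdot\nabla_yv$. So for real parameters, $v_{a,b}(t/a,x,y-tb/a)$ solves \eqref{cauchy}. Uniqueness gives
\begin{equation}\label{ident}
v_{a,b}(t,x,y)=v(at,x,y+tb).
\end{equation}
The gradient of the left-hand side is holomorphic in $(a,b)$ and $\lesssim\|\nabla\vo\|_\infty$. Cauchy's estimates at $(1,0)$ yield (ii).

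\smallskip\noindent\emph{Stability.} Let $[\vo]_\theta<\infty$ and $(a,b)=(1,0)$. Start the iteration from the solution of the homogeneous linear problem. By \eqref{mr} and \eqref{non2}, the iterates satisfy
\[
\|v^{k+1}\|_{\sol,\theta}\le C_\theta\big([\vo]_\theta+\|\nabla\vo\|_\infty\|v^k\|_{\sol,\theta}\big).
\]
If $\|\nabla\vo\|_\infty\le\varepsilon_\theta$ with $\varepsilon_\theta$ small, they stay bounded by $2C_\theta[\vo]_\theta$. In the limit $|\nabla v|\lesssim\rho^{\theta-1}[\vo]_\theta$, and \eqref{decay} follows because $\rho\ge t$.

We decrease $\varepsilon$ so that all of the above, with $\theta=\frac12$, applies to data of size $2\varepsilon$. Suppose that $\nabla\vo\to0$ at infinity. Then $\vo=o(x+|y|)$, so the truncations $\chi(\cdot/k)\vo$ converge to $\vo$ in $[\,\cdot\,]_1$, where $\chi\in C_c^\infty(\R^d)$ equals $1$ near $0$. Their solutions decay by \eqref{decay}. The Lipschitz dependence in (i) gives $\|\nabla v(t)\|_\infty\to0$.
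\end{proof}

\subsection{The expansion at the contact line}
We treat $x$ and $x^\beta$ as independent variables, as was done for source-type profiles in \cite{GGO}. Steps 3 and 4 below adapt classical arguments for Fuchsian equations \cite{BG,GT}.

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
By scaling and translation, it suffices to work near $(t,y)=(1,0)$ with constants depending only on $d$ and $n$. We may assume $\vo(0,0)=0$. In this proof $\xi:=(t-1,y)$. It ranges over a polydisc in $\C^d$ centered at $0$, which we shrink finitely many times.

By \eqref{ident}, evaluated at $(1,x,0)$, the function $v$ extends holomorphically in $\xi$ for $0<x\le1$, with $|v|+|v_x|_3\lesssim\varepsilon$. By Cauchy's estimates, the same bound holds for $\xi$-derivatives of $v$ of any fixed order. The extension still solves \eqref{def_F}, and $v_0:=\lim_{x\searrow0}v$ is holomorphic.

\smallskip\noindent\emph{Step 1: The leading terms.}
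We have $\nabla_\xi v=\nabla_\xi v_0+O(x)$ and $x^{|\gamma|}\partial^\gamma\nabla_yv=O(x)$ for $1\le|\gamma|\le3$. By \eqref{term} and \eqref{planar},
\[
V+\partial_tv_0=(1+\nabla_yv_0\cdot\nabla_yv_0)^2\MM(1+v_x)+O(x).
\]
\emph{Define} the holomorphic function $v_1=O(\varepsilon)$ by \eqref{law}, and put $\phi:=(v_x-v_1)/(1+v_1)$. Then $|\phi|_3\lesssim\varepsilon$, and $\MM(1+\phi)=V+O(x)$ by homogeneity. Since $\MM'(1)=-p(D)$ by \eqref{planar} and \eqref{L_poly}, we get
\begin{equation}\label{phi}
|p(D)\phi|\lesssim x+|\phi|_3^2.
\end{equation}
For $c\in(0,1)$ the number $K_c:=\sup_{x\le1}|\phi|_3/(x^{3\beta/4}+c)$ is finite. Lemma~\ref{lem:euler}(a) gives $K_c\lesssim1+\varepsilon K_c$, uniformly in $c$. For small $\varepsilon$ it follows that $|\phi|_3\lesssim x^{3\beta/4}$. The right-hand side of \eqref{phi} is therefore $\lesssim x^{\beta'}$, with $\beta':=\min\{1,\frac32\beta\}>\beta$, and Lemma~\ref{lem:euler}(b) applies.

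Put $u:=x^{-1}(v-v_0)-v_1$, so that $(D+1)u=v_x-v_1$. After one integration we obtain
\begin{equation}\label{leading}
|u-v_{1+\beta}x^\beta|_4\lesssim x^{\beta'}.
\end{equation}
The coefficient $v_{1+\beta}(\xi)$ is bounded. It is holomorphic, being the uniform limit of $x^{-\beta}u$.

\smallskip\noindent\emph{Step 2: A Fuchsian equation.}
Let $u_{j\gamma}:=x^{|\gamma|}\partial_\xi^\gamma D^ju$ for $j+|\gamma|\le4$. We insert $v=v_0+x(v_1+u)$ into $\partial_tv-\FF(v)$. By \eqref{term}, the result is a holomorphic function of $x$, $\xi$, and the $u_{j\gamma}$ near the origin. If its arguments $x$ and $u_{j\gamma}$ with $\gamma\ne0$ are set to zero, this function equals
\[
V+\partial_tv_0-(1+\nabla_yv_0\cdot\nabla_yv_0)^2\MM\big(1+v_1+(D+1)u\big).
\]
This expression vanishes at $u=0$. Its linear part is $(1+\nabla_yv_0\cdot\nabla_yv_0)^2(1+v_1)^{-4}q(D)u$, where $q(\zeta):=(\zeta+1)p(\zeta)$. Dividing by the prefactor, we arrive at
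\begin{equation}\label{fuchs}
q(D)u=\GG\big(x,\xi,(u_{j\gamma})\big),\qquad\GG(0,\xi,0)=0,\qquad\frac{\partial\GG}{\partial u_{j0}}(0,\xi,0)=0\quad(0\le j\le4).
\end{equation}
We fix $R\in(0,1)$ such that $\GG$ and $v_{1+\beta}$ are bounded and holomorphic, and \eqref{leading} holds, when all arguments have modulus less than $2R$.

\smallskip\noindent\emph{Step 3: A convergent solution.}
For power series $\bar u=\sum c_{klm}x_1^kx_2^l\xi^m$ and $\varrho\in(0,R)$ set
\[
\|\bar u\|_i:=\sum_{k,l,m}(1+k+l)^i\,|c_{klm}|\,\varrho^{k+l}R^{|m|}\binom{k+l+|m|}{|m|}^{-1}.
\]
The norm $\|\cdot\|_0$ is submultiplicative, because $\binom ab\binom{a'}{b'}\le\binom{a+a'}{b+b'}$. A series with finite norm converges for $|x_1|,|x_2|\le\varrho/2$ and $|\xi_i|\le R/2$. Let $\bar D:=x_1\partial_{x_1}+\beta x_2\partial_{x_2}$ and $\bar u_{j\gamma}:=x_1^{|\gamma|}\partial_\xi^\gamma\bar D^j\bar u$. The operator $x_1\partial_{\xi_i}$ multiplies the $\|\cdot\|_0$-norm of a monomial by at most $(1+k+l)\varrho/R$. Hence
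\begin{equation}\label{jets}
\|\bar u_{j\gamma}\|_0\lesssim\varrho^{|\gamma|}\|\bar u\|_4\qquad(j+|\gamma|\le4).
\end{equation}
The only nonnegative root of $q$ is $\beta\in(0,1)$. So $|q(k+\beta l)|\gtrsim(1+k+l)^4$ for $(k,l)\ne(0,1)$.

Let $\mathcal A$ be the space of series with finite $\|\cdot\|_4$ and without terms of index $(k,l)=(0,0)$ or $(0,1)$. For $g\in\mathcal A$ with $\|g\|_4\le K\varrho$, where $K\ge1$, put $\bar u:=v_{1+\beta}x_2+g$. By \eqref{fuchs}, every monomial of $\GG$ contains $x$, or some $u_{j\gamma}$ with $\gamma\ne0$, or two of the $u_{j0}$. Hence, for small $\varrho$, the map
\[
g\mapsto q(\bar D)^{-1}\GG\big(x_1,\xi,(\bar u_{j\gamma})\big)
\]
takes values in $\mathcal A$. By \eqref{jets}, its values have norm at most $C(\varrho+K^2\varrho^2)$, and its Lipschitz constant is at most $CK\varrho$. Choosing first $K$ large and then $\varrho$ small, we obtain a fixed point. The function $\tilde u(x,\xi):=\bar u(x,x^\beta,\xi)$ solves \eqref{fuchs} and satisfies \eqref{leading} for small $x$.

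\smallskip\noindent\emph{Step 4: $u=\tilde u$.}
For small $x$ and $|\xi_i|<R/2$, the difference $e:=u-\tilde u$ satisfies
\begin{equation}\label{diff}
q(D)e=\sum_{j+|\gamma|\le4}c_{j\gamma}\,e_{j\gamma}.
\end{equation}
The coefficients are bounded and holomorphic in $\xi$, and $c_{j0}=O(x^\beta)$ by \eqref{fuchs}. Suppose that $|e|_4=O(x^s)$ for some $s>\beta$, locally uniformly in $\xi$. This is true for $s=\beta'$. By Cauchy's estimates, the right-hand side of \eqref{diff} is $O(x^{s+\beta})$. We apply Lemma~\ref{lem:euler}(b) to $(D+1)e$, whose $x^\beta$-coefficient vanishes, and get $|e|_4=O(x^{s+\beta})$. So $e$ vanishes to infinite order at $x=0$.

For small $x$ we can solve \eqref{diff} for $D^4e$. Since $De_{j\gamma}=|\gamma|e_{j\gamma}+e_{j+1,\gamma}$, the vector $U:=(e_{j\gamma})_{j+|\gamma|\le3}$ then satisfies
\[
|DU|\le C_1\big(|U|+x|\nabla_\xi U|\big).
\]
Let $m(x,r):=x^{-C_1}\sup_{|\xi_i|\le r}|U|$ for $r\le R/4$. This function is bounded and tends to $0$ with $x$. Integration and Cauchy's estimate give
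\[
m(x,r)\lesssim\frac1{r'-r}\int_0^xm(x',r')\dd x'\qquad(r<r'\le R/4).
\]
Iterating $k$ times with equal increments, we get $m(x,R/8)\le\frac{(C_2kx)^k}{k!}\sup m$. The right-hand side tends to zero as $k\to\infty$ if $3C_2x<1$. Hence $u=\tilde u$ for these $x$ and for $|\xi_i|\le R/8$.

This proves \eqref{series} and the coefficient bounds near $(1,0)$, and by scaling near every $(t,y)$. By the structure of $\GG$, the coefficients of $\bar u$ are determined recursively in $k+l$ by $v_0$, $v_1$, and $v_{1+\beta}$. The equation is scale-invariant, so the local coefficients agree on overlaps and define real-analytic functions $a_{kl}$ on $(0,\infty)\times\R^{d-1}$.
\end{proof}

\subsection{Self-similarity, rigidity, and large data}
\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) follows from scaling and uniqueness.

For (ii), apply Theorem~\ref{main} with initial time $t_0$ and let $t_0\to-\infty$. By part (ii) of the theorem, $\nabla v$ is independent of $t$ and $y$. By part (iii), $|v_x-v_1|\lesssim(x/(t-t_0))^\beta\to0$. So $\nabla v$ is constant, and so is $\partial_tv=\FF(v)$.

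For (iii), take a smooth nondecreasing Lipschitz function $\phi(y_1)$ that equals $y_1^5$ near $0$. Let $w$ solve $(\partial_t+L)w=0$ with datum $\phi$, as in Proposition~\ref{prop:mr2}. By local parabolic regularity, $w$ is smooth up to $t=0$ for $x>0$. At $(t,x,y)=(0,1,0)$ we have $\partial_{y_1}w=0$ and, by \eqref{L_poly}, $\partial_t\partial_{y_1}w=-120$. So $\partial_{y_1}w(t_*,1,0)<0$ for some $t_*>0$.

For small $s>0$ let $v$ be the solution of \eqref{cauchy} with $\vo=s\phi+s^2y_1$. By \eqref{mr} and \eqref{non2}, $\|v-sw\|_\sol=O(s^2)$, and hence $\partial_{y_1}v(t_*,1,0)<0$. Let $h$ be the corresponding solution of \eqref{tfe}. Its initial value is $(z-\vo(y_1))_+^\nu$, where $\vo$ is increasing and bi-Lipschitz. We rotate the coordinates so that $-y_1$ becomes the new $z$-direction. In these coordinates $Z_{|t=0}$ is Lipschitz with $\inf\partial_xZ_{|t=0}>0$. In the old coordinates, $-\partial_{y_1}h^{1/\nu}=F\partial_{y_1}v$, which is negative at $(t_*,1,0)$. At a point where $\phi'>0$ it is positive at time $t_*$, provided $t_*$ and then $s$ were chosen small. So $h(t_*)$ is not monotone in the new variable $z$.
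\end{proof}

\end{document}
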